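\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\id}{\mathsf{id}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{Recovering membranes from the $\id$-signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

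\begin{document}
\maketitle

\begin{abstract}
The $\id$-signature of a membrane consists of the iterated integrals of its mixed partial derivative over increasing chains in the unit square. Lotter and Schmitz asked whether it determines the membrane. We prove an analogue of Chen's uniqueness theorem: a generic smooth membrane in $\R^d$, $d\geq3$, is determined among all regular membranes, up to the obvious invariances. Regularity is an explicit open and dense condition. The same conclusion holds for every regular membrane that is monotone along the boundary, and for every pair of regular membranes that are analytic near the boundary, in particular for polynomial ones. Without regularity, recovery can fail. We also show that generic piecewise bilinear membranes of any order are recovered from an explicit finite number of levels.
\end{abstract}
\textbf{Keywords:} two-parameter signatures, uniqueness of signature, Volterra operators, Goursat problem, Lorentzian distance
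\\\\
\textbf{MSC codes:} 60L10, 35R30, 47G10, 53C50

\section{Introduction}

The \emph{signature} of a path in $\R^d$ is the sequence of its iterated integrals. Chen \cite{Chen} proved that it determines an irreducible piecewise regular path up to translation and reparametrization, and Hambly and Lyons \cite{HL} extended this to paths of bounded variation. These theorems are the reason why signatures can serve as coordinates on spaces of paths. In this paper we prove a theorem of this kind for two parameters.

\subsection*{The $\id$-signature}

A \emph{membrane} is a map $X:Q\to\R^d$ on the square $Q=[0,1]^2$. We call its mixed partial derivative $f=\partial_{12}X$ the \emph{density} of $X$. Order $Q$ coordinatewise. The \emph{$\id$-signature} $\sigma(X)$ of \cite{DEHT} is the sequence of tensors
\begin{equation}\label{eq:sig}
\sigma^{(k)}(X)=\int_{z_1\le\dots\le z_k}f(z_1)\otimes\dots\otimes f(z_k)\,\mathrm dz_1\dots\mathrm dz_k .
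\end{equation}
For interpolated image data each entry is computable in linear time \cite{LS}. On the other hand, two basic tools of the path theory are missing. There is no shuffle identity, and no Chen identity for horizontal or vertical concatenation. Lotter and Schmitz showed that the matrices $\sigma^{(2)}(X)$ satisfy no algebraic relation at all. They asked whether a membrane can be recovered from the whole sequence \eqref{eq:sig}, and whether finitely many levels suffice for piecewise bilinear membranes \cite[Questions 5.2 and 5.3]{LS}.

\subsection*{A recovery problem}

A \emph{warp} is a map of $Q$ of the form
\begin{equation}\label{eq:warp}
\Phi(s,t)=(\phi(s),\psi(t))\qquad\text{or}\qquad\Phi(s,t)=(\psi(t),\phi(s)),
\end{equation}
where $\phi,\psi$ are increasing diffeomorphisms of $[0,1]$. We call $X$ and $Y$ \emph{equivalent} if $Y(s,t)=X(\Phi(s,t))+a(s)+b(t)$ for a warp $\Phi$ and paths $a,b$. This means that $Y$ has density $\phi'\psi'\,f\circ\Phi$, and it implies $\sigma(X)=\sigma(Y)$.

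The converse is false in general, even if a coordinate of $f$ is constantly $1$; see Example~\ref{ex:fail}. As for paths, a nondegeneracy condition is needed. We call $X$ \emph{regular} if $f$ is of class $C^{10}$ and has no zeros, and if, with $\nu=f/|f|$, the map
\begin{equation}\label{eq:regular}
\Big(\nu,\ \frac{\nu_s\nu_t^\top+\nu_t\nu_s^\top}{|f|}\Big):Q\to\R^d\times\R^{d\times d}
\end{equation}
is an injective immersion. Regular membranes exist for every $d\geq2$. For $d\ge3$ they are open and dense among smooth membranes.

\subsection*{Main results}

\begin{theorem*}[\ref{thm:main}]
Let $X$ and $Y$ be regular membranes in $\R^d$ with $\sigma(X)=\sigma(Y)$. Then $X$ and $Y$ are equivalent in each of the following cases:
\begin{itemize}
\item[(a)] $d\geq3$ and $X$ lies in a certain residual subset of $C^\infty(Q,\R^d)$, independent of $Y$;
\item[(b)] some linear form is positive on $\partial_{12}X(\partial Q)$;
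\item[(c)] both densities are real analytic near $\partial Q$;
\item[(d)] the densities agree near $\partial Q$.
\end{itemize}
\end{theorem*}

Thus the $\id$-signature of a generic membrane loses nothing but the parametrization. Case (b) covers membranes augmented by the single coordinate $st$. Case (c) covers polynomial membranes, for which finitely many levels then suffice (Corollary~\ref{cor:poly}). We do not prove that regularity alone is enough. The extra hypotheses serve only to exclude one configuration at the boundary of the square, described in Section~\ref{sec:outlook}.

The proof replaces the shuffle product by hyperbolicity. Where a linear form $\alpha$ is positive on $f$, integration against $\alpha(f)$ inverts a wave operator. There, limits of linear combinations of words can insert \emph{nonlinear} functions of \eqref{eq:regular} into the integrals \eqref{eq:sig}. Where $\alpha(f)$ changes sign we have no such limits. We therefore use long words $\alpha_1^n\cdots\alpha_J^n$. Among the chains that do not cancel between $X$ and $Y$, the dominant ones follow a longest curve for a Lorentzian metric, and on them each $\alpha_j(f)$ has a fixed sign. A Paley--Wiener argument separates these chains exactly from all others.

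\subsection*{Piecewise bilinear membranes}

Piecewise bilinear membranes are not regular, but they allow an elementary version of this strategy. It answers the second question of \cite{LS} for generic membranes of every order and every $d\geq2$.

\begin{proposition*}[\ref{prop:bilinear}]
Let $X,Y$ be piecewise bilinear of order $(m,n)$, and suppose that the $mn$ values of the density of $X$ are pairwise linearly independent. If the $\id$-signatures agree up to level $2mn(m+n)^2$, then the densities agree up to transposition.
\end{proposition*}

\subsection*{Related work}

The $\id$-signature is part of larger two-parameter signatures, which integrate over all permutation patterns and satisfy shuffle identities \cite{GLNO,DEHT,ARS}. The injectivity results in \cite{GLNO,DEHT} concern membranes augmented by coordinates that record the parametrization. Discrete data are characterized up to warping by the sums signature \cite{DS}. For Kapranov's surface signature, a different invariant, Bischoff and Lee \cite{BL} proved uniqueness up to translation and thin homotopy for piecewise linear surfaces. Recovery of paths from finitely many levels is studied in \cite{PSS}.

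Several of our ingredients have known sources. Lyons and Xu \cite{LX} use long words to probe successive pieces of a path. The variational problem for long chains is due to Deuschel and Zeitouni \cite{DZ}. Building a functional calculus from finite propagation speed is familiar from \cite{CGT}, and our operator $\Gamma$ is the carr\'e du champ \cite{BGL}. The dimension count in Lemma~\ref{lem:relations} adapts the classical proof that domains of polynomial growth satisfy the Ore condition \cite{KL}.

\paragraph{Outline.}
Section~\ref{sec:chains} introduces local invariants called labels and treats piecewise bilinear membranes. Section~\ref{sec:insert} shows how labels can be inserted into iterated integrals. Section~\ref{sec:long} locates the dominant chains. We prove the main theorem in Section~\ref{sec:unique} and list open problems in Section~\ref{sec:outlook}.

\section{Chains and labels}\label{sec:chains}

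Write $\zero=(0,0)$ and $\one=(1,1)$, and let $[y,z]=\{x\mid y\le x\le z\}$ be the \emph{box} between $y$ and $z$. A \emph{chain} is a sequence $z_1\le\dots\le z_k$. For a linear form $\alpha$ on $\R^d$ we define operators on $C(Q)$ by
\[
Vu(z)=\int_{[\zero,z]}u,\qquad K_\alpha u=V(\alpha(f)\,u).
\]
For a \emph{word} $w=\alpha_1\cdots\alpha_k$ of linear forms, put $K_w=K_{\alpha_k}\cdots K_{\alpha_1}$. Then
\begin{equation}\label{eq:chain}
(K_wu)(\one)=\int_{z_1\le\dots\le z_k}u(z_1)\prod_{j=1}^k\alpha_j(f(z_j))\,\mathrm dz_1\dots\mathrm dz_k,
\end{equation}
and $\langle\sigma(X),w\rangle=(K_w1)(\one)$. Objects that belong to a second membrane $Y$ carry a tilde. \emph{Reversal} replaces $f(z)$ by $f(\one-z)$. It reverses all words, so it preserves the relation $\sigma(X)=\sigma(Y)$.

We first show that recovery is not always possible.

\begin{example}\label{ex:fail}
Let $g(s,t)=g(t,s)$, and let $h_1,h_2$ be nonzero functions supported in the cells $[0,\frac14]\times[\frac34,1]$ and $[\frac14,\frac12]\times[\frac12,\frac34]$, respectively. Put $h_2^\top(s,t)=h_2(t,s)$, and write $\sigma[h]$ for the $\id$-signature of the density $(1,g+h)$. Up to a null set, no chain meets both $\supp h_1$ and $\supp h_2\cup\supp h_2^\top$. Since $\sigma[h_2]=\sigma[h_2^\top]$, we get
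\[
\sigma[h_1+h_2]=\sigma[h_1]+\sigma[h_2]-\sigma[0]=\sigma[h_1+h_2^\top].
\]
A warp that preserves the first coordinate has $\phi'\psi'=1$, so it is the identity or the transposition. Hence the two membranes are not equivalent. They can be chosen smooth, or piecewise bilinear of order $(4,4)$.
\end{example}

\subsection{Regular membranes}

\begin{definition}\label{def:labels}
Let $f\in C^{10}$ have no zeros. For vector-valued functions $a,b$ put
\[
\Gamma(a,b)=\frac{a_sb_t^\top+a_tb_s^\top}{|f|}.
\]
Set $\nu=f/|f|$, $\lambda_1=(\nu,\Gamma(\nu,\nu))$ and $\lambda=(\lambda_1,\Gamma(\lambda_1,\lambda_1))$. We call $\lambda(z)$ the \emph{label} of $z$, and write $\Sigma=\lambda(Q)$. The membrane is \emph{regular} if $\lambda_1$ is an injective immersion.
\end{definition}

\begin{remark}\label{rem:gauge}
In this definition we may replace $|f|$ by another Euclidean norm of $f$, or by $\alpha(f)$ on the set where a linear form $\alpha$ is positive on $f$. By the chain rule, the new versions of $\lambda_1$ and $\lambda$ are smooth functions of the old ones and conversely, by formulas independent of $f$. In particular, regularity does not depend on the inner product. We write $\lambda_1^\alpha$ and $\lambda^\alpha$ for the versions defined with $\alpha(f)$. They make sense wherever $\alpha(f)\ne0$, also over $\CC$, and two choices of $\alpha$ are related by rational formulas.
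\end{remark}

\begin{example}
The moment membrane $(s^it^j)_{i\le m,\,j\le n}$ of \cite{LS} is regular for $m,n\ge2$, because its density has the coordinates $1,2s,2t$. The planar density $(1,s+t+t^2)$ is regular as well. For the first coordinate $\alpha$, the nonconstant entries of $\lambda_1^\alpha$ are $s+t+t^2$ and $2+4t$.
\end{example}

Labels determine the density locally.

\begin{lemma}\label{lem:isometry}
Let $f$ and $\tilde f$ be $C^{10}$ densities without zeros on boxes $U$ and $B$ of positive area. Suppose that $\lambda_1$ is an injective immersion and that $\tilde\lambda(B)\subseteq\lambda(U)$. Then $\Phi=\lambda^{-1}\circ\tilde\lambda$ has one of the forms \eqref{eq:warp} with $\phi'\psi'>0$, and $\tilde f=\phi'\psi'\,f\circ\Phi$.
\end{lemma}
\begin{proof}
We have $\tilde\lambda_1=\lambda_1\circ\Phi$ and $\tilde\Gamma(\tilde\lambda_1,\tilde\lambda_1)=\Gamma(\lambda_1,\lambda_1)\circ\Phi$. Since $d\lambda_1$ is injective, the chain rule gives
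\[
\Phi^1_s\Phi^1_t=\Phi^2_s\Phi^2_t=0,\qquad \Phi^1_s\Phi^2_t+\Phi^1_t\Phi^2_s=|\tilde f|/|f\circ\Phi|>0 .
\]
So $d\Phi$ is diagonal throughout $B$ or antidiagonal throughout $B$. The formula for $\tilde f$ now follows from $\tilde\nu=\nu\circ\Phi$.
\end{proof}

For $d\ge3$, let $\Delta$ be the determinant of the first three rows of the matrix $(f,f_s,f_t)$.

\begin{lemma}\label{lem:general}
Let $d,q\geq3$. Polynomial densities $f$ of degree $q$ outside a hypersurface have the following properties.
\begin{itemize}
\item[(G1)] $f$ has no zero in $\CC^2$, and its homogeneous part of degree $q$ has no zero in $\CC^2\setminus\{0\}$.
\item[(G2)] Every $\lambda_1^\alpha$ is an injective immersion on $\{\alpha(f)\neq0\}\subseteq\CC^2$.
\item[(G3)] On each side of $Q$, the matrix $\Gamma(\nu,\nu)$ has no zeros and $\Delta$ has only simple zeros.
\end{itemize}
We call such densities \emph{general}. They are regular, and regular membranes are open and dense in $C^\infty(Q,\R^d)$.
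\end{lemma}
\begin{proof}
Polynomials of degree $3$ realize arbitrary $2$-jets at one point and arbitrary $1$-jets at two points. So it suffices to show that each failure has codimension in jet space larger than the number of parameters on which it depends. This is clear for (G1).

Put $k=d-1\geq2$ and $\rho=\alpha(f)$, view $g=f/\rho$ as a map to $\CC^k$, and let $a=g_s$, $b=g_t$. Then $\lambda_1^\alpha=(g,\,a\cdot b/\rho)$, where $a\cdot b$ is the symmetric product. By unique factorization, the solutions of $a\cdot b=a'\cdot b'$ form a set of dimension $2k+1$ in $\CC^{4k}$. Hence equality of $\lambda_1^\alpha$ at two points has codimension $k+(2k-1)>4$.

Now fix a direction $v$. The equation $\partial_vg=0$ imposes $k$ conditions. If $(a,b)\neq0$, then $\partial_v(a\cdot b/\rho)=0$ imposes at least $k$ affine conditions on the pair $(\partial_va,\partial_vb)$, which is arbitrary. The locus $a=b=0$ has codimension $2k$. So the total codimension is at least $2k>3$, and (G2) follows.

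For (G3), the loci $a\cdot b=0$, $\Delta=\Delta_s=0$ and $\Delta=\Delta_t=0$ have codimension at least $2$. Finally, $\lambda_1^\alpha$ is a smooth function of $\lambda_1$ at real points, so (G1) and (G2) imply regularity. Regularity is an open condition, and polynomials are dense in $C^\infty$.
\end{proof}

\subsection{Recovery of piecewise bilinear membranes}

A piecewise bilinear membrane of order $(m,n)$ has a density with a constant value $a_c$ on each cell $c$ of the uniform $m\times n$ grid. Here suitable words confine a chain to prescribed cells. This subsection is not used later.

\begin{proposition}\label{prop:bilinear}
Let $X,Y$ be piecewise bilinear of order $(m,n)$, and let the vectors $a_c$ be pairwise linearly independent. If $\sigma^{(k)}(X)=\sigma^{(k)}(Y)$ for all $k\le2mn(m+n)^2$, then the densities agree up to transposition.
\end{proposition}
\begin{proof}
We may assume $mn\geq2$. For each cell $c$ and each line $\ell\ne\R a_c$ spanned by a value of $f$ or $\tilde f$, choose a form $\beta_{c,\ell}$ that vanishes on $\ell$ and has value $1$ at $a_c$. Let $v_c$ be the word made of all $\beta_{c,\ell}$. For a maximal chain of cells $c_1,\dots,c_r$, where $r=m+n-1$, consider
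\[
w=w_1\cdots w_r,\qquad w_i=\beta_{c_i,\R a_{c_{i-1}}}\;v_{c_i}^{\,r}\;\beta_{c_i,\R a_{c_{i+1}}},
\]
with the two undefined letters omitted. Take a chain with nonzero integrand in \eqref{eq:chain}, for $X$ or for $Y$. It changes cells at most $r-1$ times. So for each $i$, some copy of $v_{c_i}$ is read inside a single cell $c_i'$, where the density must be a nonzero multiple of $a_{c_i}$. The cells $c_i'$ are distinct, hence they are all the cells visited. The outer letters of $w_i$ then force all of $w_i$ to be read in $c_i'$.

It follows that $\langle\sigma(X),w\rangle>0$. So $Y$ has a maximal chain of cells with the same lines as $c_1,\dots,c_r$. Thus each line $\R a_c$ occurs in $Y$, in exactly one cell $c'$, and the bijection $c\mapsto c'$ preserves maximal chains. It is therefore the identity or the transposition, and we may assume $\tilde a_c=\kappa_ca_c$. Repeating one letter of $w_i$ multiplies the ratio $\langle\sigma(Y),w\rangle/\langle\sigma(X),w\rangle$ by $\kappa_{c_i}$. Hence all $\kappa_c$ equal $1$. The words used have length at most $r^2(2mn-1)+2r+1\le 2mn(m+n)^2$.
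\end{proof}

\section{Inserting labels}\label{sec:insert}

We use the Paley--Wiener--Schwartz theorem in the following form \cite[Chapter VII]{Sch}. An entire function of exponential type at most $\theta$ with polynomial growth on $\R$ is the Fourier transform of a distribution supported in $[-\theta,\theta]$.

\subsection{Letters of constant sign}

Let $\mathcal F$ be the space of functions in $C^8(Q)$ whose derivatives of order at most $8$ vanish on $\{st=0\}$. It is stable under $V$ and under multiplication by $C^8$ functions. If $\rho\in C^{10}(Q)$ has no zeros and $Ku=V(\rho u)$, then
\begin{equation}\label{eq:flat}
K^9\,C(Q)\subseteq\mathcal F\subseteq K^4\,C(Q).
\end{equation}
Indeed, each factor $K$ gains one derivative and one factor $st$, and $\rho^{-1}\partial_{12}$ can be applied four times to an element of $\mathcal F$.

\begin{lemma}\label{lem:wave}
Let $\rho\in C^{10}(Q)$ have no zeros, and let $Ku=V(\rho u)$.
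\begin{itemize}
\item[(i)] There is a compactly supported distribution $W$ on $\R$, with values in the bounded operators on $C(Q)$, such that $W(x^n)=(2n)!\,K^n$ for all $n\geq0$.
\item[(ii)] There are polynomials $p_k$ such that $p_k(K)u$ converges uniformly to $\Box u:=|\rho|^{-1}\partial_{12}u$ for every $u\in\mathcal F$. One sequence $p_k$ serves for any finite set of functions $\rho$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $r=|\rho|$ and $K_+u=V(ru)$. As $\|K_+^n\|\le\|r\|^n/n!^2$, the function
\[
F(\xi)=(1+\xi^2K_+)^{-1}=\sum_n(-\xi^2)^nK_+^n
\]
is entire of exponential type. Let $\xi$ be real, $h\in C(Q)$ and $v=F(\xi)h-h$. Then $v$ vanishes on $\{st=0\}$ and solves $v_{st}+\xi^2rv=G$, where $G=-\xi^2rh$. With $E=e^{-c(s+t)}$ and $c\geq\max(1,\|r_s/r\|)$ we obtain
\[
\partial_t(Ev_s^2)+\partial_s(E\xi^2rv^2)=E\big(2Gv_s-cv_s^2+\xi^2(r_s-cr)v^2\big)\le G^2 .
\]
Integration over $[0,1]\times[0,t]$ gives $\int_0^1(Ev_s^2)(s,t)\,\mathrm ds\le\|G\|^2$. Hence $\|F(\xi)\|\le C(1+\xi^2)$.

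So $F(\xi)=W_+(\cos\xi\ell)$ for an even, compactly supported, operator-valued distribution $W_+$ in a variable $\ell$. By the bound on $F$ it has order at most $4$, and $W_+(\ell^{2n})=(2n)!K_+^n$. We get (i) with $W(\chi)=W_+(\chi(\pm\ell^2))$, where $\pm$ is the sign of $\rho$.

For even smooth $b$ we have $W_+(b'')K_+=W_+(b)-b(0)$, as one checks on monomials. Fix an even bump function $b$ equal to $1$ near $0$, and put $b_\eps(\ell)=b(\ell/\eps)$. Let $B_\eps$ be the sixfold integral of $b_\eps$ from $0$. The function $\chi_\eps(x)=-b_\eps''(\sqrt{|x|})$ is smooth, and for either sign of $\rho$,
\[
W(\chi_\eps)K_+^4=K_+^3-W_+(b_\eps)K_+^3=K_+^3-W_+(B_\eps).
\]
Since $B_\eps\to0$ in $C^4$ on compact sets, the right side tends to $K_+^3$ in norm. Approximating $\chi_\eps$ by polynomials and using \eqref{eq:flat} for $K_+$ gives (ii).
\end{proof}

\subsection{Itineraries}\label{sec:itin}

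Let $X,Y$ be regular and $u,\tilde u\in C(Q)$. Fix linear forms $\alpha_1,\dots,\alpha_J$, an index $0\le i<J$, and a finite continuous partition of unity on $\Sigma\cup\tilde\Sigma$. An \emph{itinerary} is a tuple $\eta=(\eta_1,\dots,\eta_{J-1})$ of members of this partition. We view them as functions on $Q$ through $\lambda$, and we put $\eta_J=1$. Let
\[
A_0=\supp u,\quad A_j=\supp\eta_j\ \ (0<j<J),\quad A_J=\{\one\},\qquad B_j(\eta)=\bigcup_{y\in A_{j-1},\,y'\in A_j}[y,y'].
\]
We call $\eta$ \emph{good for $X$} if each $\alpha_j(f)$ is positive throughout $B_j(\eta)$ or negative throughout $B_j(\eta)$. For $\mathbf n\in\mathbb N_0^J$ and an operator $R$ we set
\begin{equation}\label{eq:stages}
I_\eta(\mathbf n,R)=(P_J\cdots P_1u)(\one),\qquad P_j=K_{\alpha_j}\,\eta_j\,K_{\alpha_j}^{n_j}\,R_j\,K_{\alpha_j}^9,
\end{equation}
where $R_{i+1}=R$ and all other $R_j$ are the identity. This is an integral over chains consisting of $J$ \emph{stages}. The factor $\eta_j$ is evaluated at the last point of stage $j$, so only chains whose $j$-th stage lies in $B_j(\eta)$ contribute. For $R=K_w$, the sum of \eqref{eq:stages} over all $\eta$ is $(K_{w'}u)(\one)$ for a word $w'$.

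We make the same definitions for $Y$, using $\tilde\lambda$ and $\tilde u$. If $R$ is $K_w$, or multiplication by $\omega(\lambda)$, then for $Y$ it is read as $\tilde K_w$ or $\omega(\tilde\lambda)$. The \emph{rate} of a sequence $(c_n)$ is
\[
\limsup_{n\to\infty}\big((2n)!^J\,|c_n|\big)^{1/n}.
\]
We write $\underline n=(n,\dots,n)$.

\begin{proposition}\label{prop:insert}
Let $\mathcal G$ and $\tilde{\mathcal G}$ be sets of itineraries that are good for $X$ and for $Y$, respectively, and put
\[
D(\mathbf n,R)=\sum_{\eta\in\mathcal G}I_\eta(\mathbf n,R)-\sum_{\eta\in\tilde{\mathcal G}}\tilde I_\eta(\mathbf n,R).
\]
Suppose that $D(\mathbf a+\underline n,K_w)$ has rate at most $\theta$ for every $\mathbf a\in\mathbb N_0^J$ and every word $w$. Then $D(\underline n,\omega(\lambda))$ has rate at most $\theta$ for every continuous function $\omega$.
\end{proposition}

A bound on the rate does not survive limits by itself. The proof converts it into a condition on supports, which does.

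\begin{proof}
In stage $j$ of each term of $D$, change the density outside a neighbourhood of $B_j(\eta)$ so that $\alpha_j(f)$ has no zero on $Q$. We keep the functions $\eta_j$ as they are. This does not affect $D(\mathbf n,R)$ for $R=K_w$ or $R=\omega(\lambda)$. From now on all operators and labels refer to these finitely many modified densities.

Replace $K_{\alpha_j}^{n_j}$ in \eqref{eq:stages} by the operator $W(\chi_j)$ of Lemma~\ref{lem:wave}. This gives a continuous multilinear form in $\chi_1,\dots,\chi_J\in C^\infty(\R)$. By the kernel theorem it defines a compactly supported distribution $T_R$ on $\R^J$ with
\[
T_R(x^{\mathbf n})=(2n_1)!\cdots(2n_J)!\;D(\mathbf n,R).
\]
Let $\Pi=x_1\cdots x_J$. Call $R$ \emph{admissible} if $T_R$ is supported in $\{|\Pi|\le\theta\}$. This is a linear condition, and it can be tested on products $\chi_1\otimes\dots\otimes\chi_J$.

\emph{Each $K_w$ is admissible.} By hypothesis, the Fourier transform of the push-forward $\Pi_*(x^{\mathbf a}T_{K_w})$ has exponential type at most $\theta$. So this push-forward is supported in $[-\theta,\theta]$. If $\chi$ is smooth and vanishes near $[-\theta,\theta]$, then all moments of $\chi(\Pi)T_{K_w}$ vanish, and hence $\chi(\Pi)T_{K_w}=0$.

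\emph{Labels are admissible.} Let $\mathcal L$ be a set of $C^8$ functions, each given by a formula in the density, such that all products of operators $K_\beta$ and multiplications from $\mathcal L$ are admissible. We start with $\mathcal L=\emptyset$. Let $\Box=|\alpha_{i+1}(f)|^{-1}\partial_{12}$. By \eqref{eq:flat}, every factor of such a product acts on an element of $\mathcal F$. Inserting $p_k(K_{\alpha_{i+1}})$ and letting $k\to\infty$ shows that the product stays admissible when one factor $\Box$ is inserted.

Hence we may adjoin to $\mathcal L$ any $C^8$ function whose multiplication operator is a linear combination of products with at most one factor $\Box$. This follows by induction on the number of occurrences of the new function, applying the preceding argument at each step. In the same way we may adjoin any $C^8$ function that is a uniform limit of polynomials in $\mathcal L$.

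Now $\Box K_\beta$ is multiplication by $\beta(g)$, where $g=f/|\alpha_{i+1}(f)|$. So we adjoin the entries of $g$, then $1/|g|$ and the entries of $\nu=g/|g|$. For scalar functions $a,b$ we have the operator identity
\begin{equation}\label{eq:carre}
\Box\, ab-a\,\Box\, b-b\,\Box\, a+ab\,\Box=|g|\,\Gamma(a,b).
\end{equation}
So we adjoin the entries of $\lambda_1$, and then those of $\lambda$. By uniform approximation, $R=\omega(\lambda)$ is admissible. This gives $|T_R(\Pi^n)|\le C_\eps(\theta+\eps)^n$ for every $\eps>0$.
\end{proof}

\section{Long chains}\label{sec:long}

\subsection{Lorentzian length}

The \emph{length} of a nondecreasing Lipschitz curve is $\int2\sqrt{|f|\,\dot s\,\dot t}$. For $y\le z$ let $\tau(y,z)$ be the supremum of the lengths of such curves from $y$ to $z$. After extending $|f|$ to a positive function on $\R^2$, this is the time separation of a globally hyperbolic metric. We use the following standard facts \cite{Min}. The function $\tau$ is continuous, and $\tau(y,z)>0$ exactly when $[y,z]$ has positive area. In that case the supremum is attained, and every maximizing curve, parametrized by length, is a $C^2$ geodesic with $\dot s,\dot t>0$. In particular,
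\begin{equation}\label{eq:strict}
\tau(y,z)>\tau(y',z)\qquad\text{if } y\le y',\ y\ne y'\text{ and }\tau(y',z)>0 .
\end{equation}
The next estimate is the easy half of the variational principle in \cite{DZ}. We include a proof.

\begin{lemma}\label{lem:volume}
Let $v_n$ be the integral of $\prod|f(z_k)|$ over the chains of $n$ points in $[y,z]$. For every $\eps>0$ there is $C$ such that $v_n\le C(\tau(y,z)+\eps)^{2n}/(2n)!$ for all $n$.
\end{lemma}
\begin{proof}
Take $y'$ slightly below $y$ in both coordinates. Near $[y,z]$, the distributional derivative of $\tau(y',\cdot)$ in any direction $(a,b)\geq\zero$ is at least $2\sqrt{|f|ab}$. Mollify this function and multiply it by a constant slightly larger than $1$. We obtain a smooth $h$ with $h_s,h_t>0$ and $h_sh_t>|f|$ on $[y,z]$, and with $h(z)-h(y)\le\delta:=\tau(y,z)+\eps/2$. For large $\xi$, the function $U=e^{\xi(h-h(y))}$ satisfies $U_{st}\geq\xi^2|f|U$. Hence $U(x)\geq1+\xi^2\int_{[y,x]}|f|U$, and iteration gives $\xi^{2n}v_n\le e^{\xi\delta}$. Take $\xi=2n/\delta$ and apply Stirling's formula.
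\end{proof}

\subsection{Summits}

Let $X,Y$ be regular. A point of $\Sigma\cap\tilde\Sigma$ is \emph{matched} if $\Sigma$ and $\tilde\Sigma$ coincide in a neighbourhood of it. We treat two settings together. In each we define a compact set $S\subseteq Q$ and a function $H$ for $X$, and likewise $\tilde S$ and $\tilde H$ for $Y$.

\paragraph{Setting I.} The functions $u,\tilde u\in C(Q)$ are not both zero, and $(K_wu)(\one)=(\tilde K_w\tilde u)(\one)$ for all nonempty words $w$. We put $S=\supp u$ and $H(p)=\tau(p,\one)$.

\paragraph{Setting II.} We have $u=\tilde u=1$ and $\sigma(X)=\sigma(Y)$, but $\Sigma\neq\tilde\Sigma$. Moreover $\lambda(\zero)=\tilde\lambda(\zero)$ and $\lambda(\one)=\tilde\lambda(\one)$, and these two points are matched. Let $\mathcal N$ be the union of their connected components in the set of matched points. We put $S=\lambda^{-1}(\Sigma\setminus\mathcal N)$ and $H(p)=\tau(\zero,p)+\tau(p,\one)$.

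\medskip
Let $L$ be the largest value taken by $H$ on $S$ or by $\tilde H$ on $\tilde S$. A point where it is attained is a \emph{summit} of the respective membrane. We have $L>0$. In Setting I this is clear. In Setting II, $L=0$ would give $S,\tilde S\subseteq\{(0,1),(1,0)\}$ and so $\Sigma=\overline{\mathcal N}=\tilde\Sigma$.

In Setting II, the map $\Phi=\lambda^{-1}\circ\tilde\lambda$ is a diffeomorphism $Q\setminus\tilde S\to Q\setminus S$, described locally by Lemma~\ref{lem:isometry}. It fixes $\zero$ and $\one$, so by connectedness its local factors $\phi,\psi$ are increasing. Thus $\Phi$ preserves lengths, and it gives a bijection between the boxes that avoid $\tilde S$ and the boxes that avoid $S$. Note also that a matched point in $\overline{\mathcal N}$ belongs to $\mathcal N$.

\begin{lemma}\label{lem:side}
In Setting II, suppose that a summit $p$ of one membrane lies on a side of $Q$ through $\zero$. Then all points of the segment $[\zero,p]$ other than $p$ have labels in $\mathcal N$. The other membrane has a point $p'$ on a side through $\zero$ such that $[\zero,p]$ and $[\zero,p']$ have the same labels. Neither $p$ nor $p'$ is a corner. The analogous statement holds for sides through $\one$.
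\end{lemma}
\begin{proof}
Say $p$ is a summit of $Y$. It is not a corner, since $\zero\notin\tilde S$ and $L>0$. Let $z\in[\zero,p]$, $z\neq p$. By \eqref{eq:strict} there is a curve from $\zero$ through $z$ to $\one$ of length greater than $L$. This curve avoids $\tilde S$. So $\Phi(z)$ is defined, lies on a side through $\zero$, and satisfies $\tau(\Phi(z),\one)>L$. Now let $z\to p$.
\end{proof}

We state the main result of this section. It also holds with $X$ and $Y$ exchanged.

\begin{proposition}\label{prop:summit}
Assume Setting I, or assume Setting II together with one of the following:
\begin{itemize}
\item[(S1)] no summit lies on $\partial Q$;
\item[(S2)] for one of the membranes, any two values of the density on $\partial Q$ have positive inner product.
\end{itemize}
Let $p$ be a summit of $Y$ with $\tilde\tau(p,\one)>0$.
\begin{itemize}
\item[(i)] The function $u$ is not zero.
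\item[(ii)] If $u=\tilde u=1$, then $\tilde\lambda(z)\in\Sigma$ for all $z\in Q$ near $p$.
\item[(iii)] If in addition $\tilde\tau(p,\one)=L$, then $\tilde\lambda(p)=\lambda(p')$ for a point $p'$ with $\tau(p',\one)\geq L$.
\end{itemize}
\end{proposition}

Before the proof we record two consequences, both of which use only Setting I.

\begin{corollary}\label{cor:observe}
Let $Y$ be regular and $\tilde u\in C(Q)$. If $(\tilde K_w\tilde u)(\one)=0$ for all nonempty words $w$, then $\tilde u=0$.
\end{corollary}
\begin{proof}
Otherwise (i) fails for $X=Y$ and $u=0$.
\end{proof}

\begin{corollary}\label{cor:corner}
Let $X,Y$ be regular with $\sigma(X)=\sigma(Y)$. If $\Sigma=\tilde\Sigma$, then $X$ and $Y$ are equivalent. Otherwise they are in Setting II.
\end{corollary}
\begin{proof}
Use Setting I with $u=\tilde u=1$. We may assume $L=\tilde\tau(\zero,\one)\geq\tau(\zero,\one)$. By (iii) and \eqref{eq:strict}, we have $\tilde\lambda(\zero)=\lambda(\zero)$, and $\zero$ is a summit of both membranes. Applying (ii) to both shows that this label is matched. Reversal gives the same at $\one$. If $\Sigma=\tilde\Sigma$, then the map $\Phi$ of Lemma~\ref{lem:isometry} is a bijection of $Q$ that fixes $\zero$, so it is a warp.
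\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:summit}]
\emph{Step 1: the letters.} Let $J$ be large. If $\tilde\tau(p,\one)=L$, let $\gamma$ be a maximizing curve for $Y$ from $p$ to $\one$, and put $i=0$. Otherwise let $\gamma$ consist of maximizing curves from $\zero$ to $p$ and from $p$ to $\one$, and put $i=\lfloor J\tilde\tau(\zero,p)/L\rfloor$. Divide the part of $\gamma$ before $p$ into $i$ arcs of equal length, and the part after $p$ into $J-i$ arcs of equal length. Call the division points $x_0,\dots,x_J$, so that $x_i=p$. Set
\[
\alpha_j=\langle\tilde\nu(x_j),\cdot\rangle,\qquad \pi_j=4\operatorname{area}[x_{j-1},x_j]\cdot\min_{[x_{j-1},x_j]}\alpha_j(\tilde f).
\]
The pieces of $\gamma$ are $C^2$ with $\dot s,\dot t>0$, so $\pi_j=(L/J)^2(1+O(1/J))$ uniformly in $j$. Hence there is $\kappa>0$, independent of $J$, with
\begin{equation}\label{eq:theta}
\pi_1\cdots\pi_J\geq2\theta,\qquad\text{where }\theta:=\kappa\,(L/J)^{2J}.
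\end{equation}
We use the notation of Section~\ref{sec:itin}, with a partition of unity whose supports have diameter at most $1/J$.

A \emph{route} of $X$ consists of points $y_0\le\dots\le y_J=\one$, an index $k$, and a point $q\in S\cap[y_{k-1},y_k]$. We require $y_0=q$ and $k=1$ in Setting I, and $y_0=\zero$ in Setting II. Put $\ell_k=\tau(y_{k-1},q)+\tau(q,y_k)$, and $\ell_j=\tau(y_{j-1},y_j)$ for $j\ne k$. Then $\sum\ell_j\le H(q)\le L$. The \emph{weight} of the route is
\[
\prod_{j=1}^J\mu_j\ell_j^2,\qquad\text{where }\mu_j=\max_{[y_{j-1},y_j]}|\alpha_j(\nu)|\le1 .
\]
The route is \emph{heavy} if its weight is at least $\theta$. It \emph{follows} $\eta$ if $y_j\in A_j$ for $0<j<J$. Routes of $Y$ are defined in the same way. In Setting I, let $\mathcal G$ and $\tilde{\mathcal G}$ be the sets of itineraries followed by a heavy route of $X$ and of $Y$, respectively. In Setting II, let $\mathcal G=\tilde{\mathcal G}$ be the union of these two sets.

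\medskip
\emph{Step 2: for large $J$, the itineraries in $\mathcal G$ are good for $X$ and those in $\tilde{\mathcal G}$ are good for $Y$.} Suppose not. Then along a sequence $J\to\infty$ we find a heavy route, an itinerary $\eta$ that it follows, and an index $j$ at which the sign condition fails. We write the argument for routes of $X$; it is the same for routes of $Y$.

Since $\prod\ell_h^2\le(L/J)^{2J}$, heaviness gives $\mu_j\geq\kappa$. The numbers $e_h=J\ell_h/L$ satisfy $\sum e_h\le J$ and $\prod e_h^2\geq\kappa$, so $\sum(e_h-1-\log e_h)$ is bounded. As $e-1-\log e\geq c\min(|e-1|,|e-1|^2)$ for $e>0$, it follows that
\begin{equation}\label{eq:even}
\sum_{h=1}^J|\ell_h-L/J|=O(J^{-1/2}).
\end{equation}
Pass to a subsequence with $y_{j-1}\to y$, $y_j\to y'$, $q\to q_\infty$ and $\alpha_j\to\alpha$.

Suppose first that $y=y'$. Then $|\alpha(\nu(y))|\geq\kappa$. We claim that $B_j(\eta)$ shrinks to $y$. This is clear unless $j=1$ in Setting I. In that case $\tau(y,\one)=L$ by \eqref{eq:even}, so by \eqref{eq:strict} no other point of $S$ lies below $y$, and the claim holds again. In Setting II the set $\tilde B_j(\eta)$, if nonempty, shrinks to a point with label $\lambda(y)$. This is because $\tilde\lambda$ is injective and agrees with $\lambda$ at $\zero$ and $\one$. So the sign condition holds for large $J$, a contradiction.

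Suppose now that $y\neq y'$. By \eqref{eq:even} and the continuity of $\tau$, there is a curve of length $L$ through $q_\infty$, $y$ and $y'$ whose part between $y$ and $y'$ has length zero. It ends at $\one$, and it starts at $q_\infty$ in Setting I and at $\zero$ in Setting II. So $q_\infty$ is a summit, and the parts before and after $q_\infty$ are maximizing. A maximizing curve of positive length has no nontrivial subarc of length zero. Therefore we are in Setting II, and
\[
\text{either}\quad\tau(\zero,q_\infty)=0,\ y'\le q_\infty,\qquad\text{or}\quad\tau(q_\infty,\one)=0,\ q_\infty\le y .
\]
In particular $q_\infty\in\partial Q$, so (S2) holds. In the first case $\ell_1+\dots+\ell_j\to0$, so $j/J\to0$ by \eqref{eq:even}, and $\alpha=\langle\tilde\nu(x_0),\cdot\rangle$. The sets $B_j(\eta)$ and $\tilde B_j(\eta)$ accumulate only on $[\zero,q_\infty]$ and on its partner segment from Lemma~\ref{lem:side}. By that lemma, $\tilde\nu(x_0)$ and the directions on these segments all lie in $\nu(\partial Q)\cap\tilde\nu(\partial Q)$. So $\alpha$ is positive on these directions by (S2), again a contradiction. In the second case $j/J\to1$, and we argue in the same way with $x_J=\one$.

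\medskip
\emph{Step 3: the hypothesis of Proposition~\ref{prop:insert} holds.} The sums over all itineraries agree for $X$ and $Y$. Hence $-D(\mathbf a+\underline n,K_w)$ is the difference of the sums over the itineraries outside $\mathcal G$ and outside $\tilde{\mathcal G}$.

In Setting II, call a chain \emph{clear} if, after adding $\zero$ and $\one$ to it, all boxes between consecutive points avoid $S$ (or $\tilde S$, for $Y$). The map $\Phi$ is a bijection between the clear chains of $Y$ and those of $X$. It preserves labels and carries $\tilde f\,\mathrm dz$ to $f\,\mathrm dz$. Since $\mathcal G=\tilde{\mathcal G}$, the clear chains cancel.

Every remaining chain, in either setting, defines a route that follows its itinerary. For $0<j<J$, the point $y_j$ is the last point of stage $j$. The point $q$ is the first point of the chain in Setting I. In Setting II it is a point of $S$ in one of the consecutive boxes. In both cases $q$ is comparable with every point of the chain. The routes that follow an itinerary outside $\mathcal G$ form a compact set, and none of them is heavy.

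Fix such a route and $\eps>0$, and consider the chains whose routes lie in a small neighbourhood of it. In stage $j$, all but a bounded number of points form a chain of $n$ points in a slight enlargement of $[y_{j-1},y_j]$. By Lemma~\ref{lem:volume} they contribute at most
\[
C(\mu_j+\eps)^n(\ell_j+\eps)^{2n}/(2n)! .
\]
For $j=k$ this follows by splitting the chain at $q$ and using
\[
\sum_{a+b=n}\frac{A^{2a}}{(2a)!}\,\frac{B^{2b}}{(2b)!}\le\frac{(A+B)^{2n}}{(2n)!}.
\]
The other points contribute a bounded factor. Finitely many neighbourhoods suffice, and the same holds for $Y$. So the rate is at most $\theta$. By Proposition~\ref{prop:insert},
\begin{equation}\label{eq:small}
D(\underline n,\omega(\lambda))\text{ has rate at most }\theta\text{ for every continuous }\omega .
\end{equation}

\medskip
\emph{Step 4: a lower bound.} Let $\tilde u=1$. Take an interior point $z$ of $Q$ near $p$, and let $\omega\geq0$ satisfy $\omega(\tilde\lambda(z))>0$. We claim that
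\begin{equation}\label{eq:large}
\sum_{\eta\in\tilde{\mathcal G}}\tilde I_\eta(\underline n,\omega(\tilde\lambda))\text{ has rate greater than }\theta .
\end{equation}
For even $n$, each stage has an even number $n+10$ of letters of constant sign. So all integrands are nonnegative. Choose $\eta$ with $\eta_j(x_j)>0$ for all $j$. The route through $x_1,\dots,x_J$ with $q=p$ is heavy by \eqref{eq:theta}, so $\eta\in\tilde{\mathcal G}$. Replace $x_i$ by $z$. If $z$ is close enough to $p$, we still have $\eta_j(x_j)>0$ and $\prod\pi_j>\theta$. In stage $j$, keep the first ten points just above $x_{j-1}$, the last point just below $x_j$, and the other $n-1$ points in a slightly smaller box between them. If this box has area $A$, the chains in it have volume $A^{n-1}/(n-1)!^2$. Since $\binom{2n}{n}^{1/n}\to4$, we obtain \eqref{eq:large}.

For (ii), let $\omega$ be the distance to $\Sigma$. All terms of $X$ vanish, so \eqref{eq:small} and \eqref{eq:large} force $\omega(\tilde\lambda(z))=0$. By continuity this holds for all $z\in Q$ near $p$.

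For (iii), we have $i=0$. Given $0<\eps<1$, take $J$ so large that $(1-\eps)^{2J}<\kappa$. Let $\omega\geq0$ vanish exactly on the labels $\lambda(x)$ with $\tau(x,\one)\geq(1-\eps)L$. The estimate of Step 3 shows that the terms of $X$ have rate at most $((1-\eps)L/J)^{2J}<\theta$. As before, $\omega(\tilde\lambda(p))=0$. Now let $\eps\to0$.

For (i), suppose $u=0$. Then we are in Setting I, we have $i=0$, and all terms of $X$ vanish. Put $h=\tilde K_{\alpha_1}^9\tilde u$. Near $p$ we have $\alpha_1(\tilde f)>0$ and $\tilde u=(\alpha_1(\tilde f)^{-1}\partial_{12})^9h$. So $h(z)\neq0$ at interior points $z$ arbitrarily close to $p$. Choose $\omega$ with $\omega(\tilde\lambda)=bh$, where $b\geq0$ is a bump function at $z$ supported in $\{\alpha_1(\tilde f)>0\}$. Then $\omega(\tilde\lambda)\tilde K^9_{\alpha_1}\tilde u=bh^2\geq0$. On every contributing chain the other $n+1$ letters of stage $1$ are positive, since the first of them is. So the proof of \eqref{eq:large} applies and contradicts \eqref{eq:small}.
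\end{proof}

\section{The uniqueness theorem}\label{sec:unique}

\begin{theorem}\label{thm:main}
For every $d\geq3$ there is a residual set $\mathcal R_d\subseteq C^\infty(Q,\R^d)$ of regular membranes such that the following holds. Let $X,Y$ be regular membranes in $\R^d$, $d\geq2$, with $\sigma(X)=\sigma(Y)$. Then $X$ and $Y$ are equivalent in each of these cases:
\begin{itemize}
\item[(a)] $d\geq3$ and $X\in\mathcal R_d$;
\item[(b)] some linear form is positive on $f(\partial Q)$;
\item[(c)] $f$ and $\tilde f$ are real analytic near $\partial Q$;
\item[(d)] $f=\tilde f$ near $\partial Q$.
\end{itemize}
The set $\mathcal R_d$ contains all smooth membranes whose density is a general polynomial.
\end{theorem}

We discuss two implications before giving the proof.

\begin{corollary}\label{cor:poly}
For all $d,m,n$ there is $k$ such that any two regular polynomial membranes of order $(m,n)$ in $\R^d$ whose $\id$-signatures agree up to level $k$ are equivalent.
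\end{corollary}
\begin{proof}
The entries of $\sigma(X)-\sigma(Y)$ are polynomials in the coefficients of $X$ and $Y$. Finitely many of them generate the same ideal as all of them. Apply case (c).
\end{proof}

\begin{corollary}
Let $\mathcal K$ be a $C^0$-compact set of regular densities with first coordinate $1$. Every continuous function on $\mathcal K$ that takes equal values on transposed densities is a uniform limit of polynomials in the entries of the $\id$-signature.
\end{corollary}
\begin{proof}
By case (b), the $\id$-signature separates the points of $\mathcal K$ up to warps with $\phi'\psi'=1$, that is, up to transposition. Apply the Stone--Weierstrass theorem.
\end{proof}

For case (a) we need one more lemma. It says that the $\id$-signature detects algebraic relations among labels.

\begin{lemma}\label{lem:relations}
Let $f$ be a polynomial with $\alpha(f)\not\equiv0$, and let $Y$ be regular with $\sigma(X)=\sigma(Y)$. Let $F$ be a real polynomial with $F(\lambda^\alpha)\equiv0$. Then $F(\tilde\lambda^\alpha)=0$ at all points where $\alpha(\tilde f)\ne0$ and $\tilde f,\tilde f_s,\tilde f_t$ are linearly independent.
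\end{lemma}
\begin{proof}
Let $\mathcal M_n$ be the span of the polynomials $K_w1$ with $|w|\le n$. They have degree $O(n)$, so $\dim\mathcal M_n=O(n^2)$. Put $\delta_n=\dim\mathcal M_{n+1}-\dim\mathcal M_n$. The rule $\iota(K_w1)=\tilde K_w1$ defines a linear map on $\bigcup\mathcal M_n$. Indeed, if $\sum c_wK_w1=0$, then $\tilde u=\sum c_w\tilde K_w1$ satisfies the hypothesis of Corollary~\ref{cor:observe}. Clearly $\iota K_\beta=\tilde K_\beta\iota$.

Write $\rho=\alpha(f)$ and $g=f/\rho$. If the lemma fails, there is an open set $O\neq\emptyset$ on which $\tilde\rho$ and $F(\tilde\lambda^\alpha)$ have no zeros and two entries $\tilde g_1,\tilde g_2$ of $\tilde g$ are coordinates. Say that a differential operator $P$, given by a formula in the density, \emph{transfers} if for every $n$ the conditions
\[
Pv\in\mathcal M_n,\qquad \iota(Pv)=\tilde P\,\iota(v)\ \text{ on }O
\]
hold for all $v$ in a subspace of $\mathcal M_n$ of codimension at most $C_P\delta_n$. Sums and products of such operators transfer.

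Since $K_\alpha$ is injective on polynomials, $K_\alpha\mathcal M_n$ has codimension $\delta_n$ in $\mathcal M_{n+1}$. Hence $\rho^{-1}\partial_{12}$ transfers, on the subspace $\mathcal M_n\cap K_\alpha\mathcal M_n$. Multiplication by $\beta(g)$ transfers on the subspace $\{v\mid K_\beta v\in K_\alpha\mathcal M_n\}$. To see this, apply $\partial_{12}$ to an equation $K_\beta v=K_\alpha v'$ and to its image under $\iota$. By the analogue of \eqref{eq:carre} for $\rho^{-1}\partial_{12}$, multiplication by $F(\lambda^\alpha)=0$ transfers. So $\iota(v)$ vanishes on $O$ for all $v$ in a subspace of codimension at most $C\delta_n$. The spaces $E_n=\iota(\mathcal M_n)|_O$ therefore satisfy
\begin{equation}\label{eq:growth}
\dim E_0+\dots+\dim E_n=O(n^2).
\end{equation}

On the other hand, $\tilde\rho\,(E_n+\tilde g_1E_n+\tilde g_2E_n)\subseteq\partial_{12}E_{n+1}$. Continuous functions on $O$ form a torsion-free module over the polynomial ring $\R[\tilde g_1,\tilde g_2]$. Embed the submodule generated by $E_n$ in a free module and choose a monomial order. The leading monomials of $E_n$ form a set of $\dim E_n$ points in finitely many copies of $\mathbb N_0^2$. This set meets at least $\sqrt{\dim E_n}$ rows, or at least that many columns. Multiplication by $\tilde g_1$ or $\tilde g_2$ produces a new leading monomial in each of them. Thus
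\[
\dim E_{n+1}\geq\dim E_n+\sqrt{\dim E_n}.
\]
As $\dim E_0=1$, we get $\dim E_n\geq cn^2$ for some $c>0$. This contradicts \eqref{eq:growth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove $\Sigma=\tilde\Sigma$ in cases (b), (c), (d), and in the case
\begin{itemize}
\item[(a$'$)] $d\geq3$ and $f$ is a general polynomial.
\end{itemize}
By Corollary~\ref{cor:corner} this implies equivalence, and we may assume for a contradiction that we are in Setting II. In case (b), let $\beta$ be the given form. We then use the inner product $\beta(x)\beta(x')+\eps\,x\cdot x'$ with small $\eps>0$, so that (S2) holds. This is allowed by Remark~\ref{rem:gauge}.

\medskip
\emph{Neither (S1) nor (S2) can hold.} Suppose that one does. We show that the label of every summit $p$ is matched. By exchange and reversal, assume that $p$ is a summit of $Y$ with $\tilde\tau(p,\one)>0$. By Proposition~\ref{prop:summit}(ii), $\tilde\lambda$ maps a neighbourhood of $p$ into $\Sigma$. If $p$ is interior, this suffices, because $\lambda^{-1}\circ\tilde\lambda$ is a local diffeomorphism. If $p\in\partial Q$, then $\tilde\tau(p,\one)=L$. The point $p'$ from part (iii) lies in $S$, so it is a summit of $X$. Part (ii) applied to $p'$ gives the opposite inclusion.

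Now take a curve of length $L$ from $\zero$ to $\one$ through a summit, and consider its first point whose label is not in $\mathcal N$. This point is a summit, so its label is matched. The label also lies in $\overline{\mathcal N}$, hence in $\mathcal N$. This is a contradiction.

Case (b) is now proved. So is case (d), since there $\lambda(\partial Q)=\tilde\lambda(\partial Q)\subseteq\mathcal N$ and (S1) holds.

\medskip
\emph{Summits on the boundary.} In cases (a$'$) and (c) there must be a summit on $\partial Q$. After reversal if necessary, Lemma~\ref{lem:side} gives points $p$ for $X$ and $\tilde p$ for $Y$, on sides through $\zero$ and not corners, with a common label $c\in\overline{\mathcal N}\setminus\mathcal N$. Extend $f$ analytically to a small box $U\subseteq\R^2$ centred at $p$, on which $\lambda_1$ is an injective immersion. It suffices to prove that
\begin{equation}\label{eq:goal}
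\tilde\lambda(z)\in\lambda(U)\quad\text{for all }z\in Q\text{ near }\tilde p .
\end{equation}
Indeed, Lemma~\ref{lem:isometry} then extends $\Phi$ to a map of the form \eqref{eq:warp} near $\tilde p$. Just below $\tilde p$ this map is increasing and sends the side through $\tilde p$ to the side through $p$. By its product form it does so near $\tilde p$ as well. So it maps a neighbourhood of $\tilde p$ in $Q$ onto a neighbourhood of $p$ in $Q$. Then $c$ is matched, a contradiction.

In case (c), the surface $\lambda(U)$ is defined near $c$ by analytic equations. The analytic map $\tilde\lambda$ satisfies them on an open set that accumulates at $\tilde p$. This gives \eqref{eq:goal}.

In case (a$'$), choose $\alpha$ with $\alpha(f(p))>0$. Outside $\tilde S$ we have $\tilde\Delta=\pm(\phi'\psi')^4\Delta\circ\Phi$. Both $d\Phi$ and its inverse are bounded, because $\lambda$ and $\tilde\lambda$ are immersions of a compact set. So (G3) gives $|\tilde\Delta(z)|\geq\eps|z-\tilde p|$ for $z\in[\zero,\tilde p]$ near $\tilde p$, with some $\eps>0$. Hence $\tilde\Delta(\tilde p)\neq0$ or $d\tilde\Delta(\tilde p)\ne0$, and $\tilde\Delta\neq0$ on a dense subset of a neighbourhood of $\tilde p$. By Lemma~\ref{lem:relations}, $\tilde\lambda^\alpha$ maps this neighbourhood into the Zariski closure $Z$ of the image of the rational map $\lambda^\alpha$ on $\CC^2$. The image is constructible, so $Z$ is also its Euclidean closure.

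We claim that $\lambda^\alpha(z_k)\to\lambda^\alpha(p)$ with $z_k\in\CC^2$ implies $z_k\to p$. Along such a sequence $g=f/\alpha(f)$ is bounded. If a subsequence tends to infinity, then (G1) gives $\alpha(f)\to\infty$ and $g_s,g_t\to0$ along it. Then $\Gamma(\nu,\nu)$ vanishes at $p$, contrary to (G3). A finite accumulation point has $\alpha(f)\neq0$ by (G1), so it equals $p$ by (G2). This proves the claim.

Thus every point of $Z$ near $\lambda^\alpha(p)$ has the form $\lambda^\alpha(z')$ with $z'\in\CC^2$ near $p$. If the point is real, then $z'$ is real by (G2) and conjugation. Together with Remark~\ref{rem:gauge} this gives \eqref{eq:goal}.

\medskip
\emph{The residual set.} Let $\mathcal C_k$ be the set of $C^{10}$ densities $\tilde f$ with
\[
|\tilde f|\geq1/k,\qquad|\tilde\lambda_1(y)-\tilde\lambda_1(z)|\geq|y-z|/k\ \ (y,z\in Q),\qquad\|\tilde f\|_{C^{10}}\le k .
\]
Every regular density lies in some $\mathcal C_k$. The closure $\overline{\mathcal C}_k$ in $C^9$ is compact, and its members satisfy the first two inequalities. They may be only $C^9$, so we note that everything above holds for $C^9$ densities. The tenth derivative was used in one place, to adjoin the entries of $\lambda$ to $\mathcal L$ in Proposition~\ref{prop:insert}. For $C^9$ densities these entries are $C^7$, and we use $C^7$ in place of $C^8$ in the definitions of $\mathcal F$ and $\mathcal L$. Lemma~\ref{lem:wave}(ii) remains true for this larger space $\mathcal F$, which lies in $K_+^3C(Q)$. To see this, let $B_\eps$ now be the fourfold integral of $b_\eps$, so that
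\[
W(\chi_\eps)K_+^3=K_+^2-W_+(B_\eps).
\]
The bound $\|F(\xi)\|\le C(1+\xi^2)$ makes $W_+$ continuous for the local Sobolev norm $H^4$, and $B_\eps\to0$ in that norm. Thus case (a$'$) applies to all $\tilde f\in\overline{\mathcal C}_k$.

Let $\mathcal U_k$ be the set of smooth regular $X$ with the following property: whenever $\tilde f\in\overline{\mathcal C}_k$ has the same $\id$-signature as $X$, the Hausdorff distance between $\Sigma$ and $\tilde\Sigma$ is less than $1/k$. Signature entries and labels depend continuously on the density in $C^9$. Since $\overline{\mathcal C}_k$ is compact, $\mathcal U_k$ is open. By case (a$'$) it contains all smooth membranes with general polynomial density, so it is dense by Lemma~\ref{lem:general}. Put $\mathcal R_d=\bigcap_k\mathcal U_k$. If $X\in\mathcal R_d$ and $Y$ is regular with $\sigma(X)=\sigma(Y)$, then $\Sigma=\tilde\Sigma$. Corollary~\ref{cor:corner} completes the proof of (a).
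\end{proof}

\section{Outlook and future work}\label{sec:outlook}

Our argument shows that two inequivalent regular membranes with the same $\id$-signature must have a summit on a side of the square. A chain can run along this side to the summit without losing length. If the convex hull of the densities on that segment contains $0$, then no letter has constant sign there, and Proposition~\ref{prop:insert} does not apply. We expect that this is a limitation of the method.

\begin{conjecture}
Any two regular membranes with the same $\id$-signature are equivalent.
\end{conjecture}

Example~\ref{ex:fail} shows that a description of all fibres of $\sigma$, in the spirit of \cite{HL}, must allow parts of a membrane to be transposed independently. This phenomenon has no counterpart for paths.

\begin{question}
Do such partial transpositions account for all coincidences of $\id$-signatures among densities with first coordinate $1$?
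\end{question}

Finally, the level in Corollary~\ref{cor:poly} is not effective, and we have not tried to optimize the level in Proposition~\ref{prop:bilinear}.

\begin{question}
What is the least level that identifies a generic polynomial or piecewise bilinear membrane of order $(m,n)$ in $\R^d$?
\end{question}

\end{document}
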